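\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Alg}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Kset}{\mathcal{K}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The Optimal Error of Private Sums for Every Decay Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decayed sum weights each item of a stream by a non-increasing function of its
age. How accurately can such a sum be published at every time step under
differential privacy? Bolot et al.\ gave upper and lower bounds for window,
exponential and polynomial decay, and recent work has settled the expected error
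of sums without decay. We determine the optimal error up to a universal constant
factor for \emph{every} decay function and every failure probability
$\gamma\le 1/10$, under both pure and approximate privacy. For windows of size
$W$ under pure privacy, the error $O(\frac1\eps\log W\log\frac1\gamma)$ of Bolot
et al.\ for small $\gamma$ improves to
$O(\frac1\eps(\log^2 W+\log\frac1\gamma))$. A decay function $g$ admits bounded
error on unbounded streams if and only if $\sum_j g(2^j)^{2/3}<\infty$ under pure
privacy, and if and only if $\sum_j g(2^j)<\infty$ under approximate privacy. The
lower bounds hold for arbitrary algorithms, even offline ones.
\end{abstract}

\section{Introduction}

A system that monitors a stream of sensitive events usually cares more about new
events than old ones. It receives $x_t\in[0,1]$ at time $t$ and publishes an
estimate of
\[
  F(t)=\sum_{i=1}^t x_i\,g(t-i),
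\]
where $g$ is a non-increasing \emph{decay function}. The entire sequence of
estimates must be differentially private. An algorithm has
\emph{$(\delta,\gamma)$-utility} if each estimate is off by more than $\delta$
with probability less than $\gamma$.

Bolot, Fawaz, Muthukrishnan, Nikolov and Taft~\cite{BFMNT} introduced this
problem. Their main theorem is an $\eps$-private algorithm for the sum of the last
$W$ items with
\begin{equation}\label{eq:old}
  \delta=O\Big(\tfrac1\eps\log^{1.5}W\,\log^{0.5}\tfrac1\gamma
  +\tfrac1\eps\log W\,\log\tfrac1\gamma\Big).
\end{equation}
Their lower bound is $\Omega(\min\{W,\frac1\eps\log\frac1\gamma\})$. For running
sums ($g\equiv1$), the optimal expected maximum error and mean squared error were
recently found~\cite{BDL,HL}. These results do not determine how $\delta$ depends
on $\gamma$, or how it depends on $g$. We determine both.

\medskip\noindent{\bf Our results.}
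Since $\delta$ denotes error, we write $(\eps,\eta)$ for the privacy parameters;
$\eta=0$ is pure privacy. Throughout, $0<\eps\le1$, $0\le\eta\le e^{-8}\eps$ and
$0<\gamma\le1/10$. (Section~\ref{sec:ext} treats larger $\eta$.) Put
\[
  B=\lceil 1/\eps\rceil,\quad k=\lfloor\ln(1/\gamma)\rfloor,\quad
  \ell=\lfloor\ln(\eps/\eta)\rfloor,\quad p=\min\{k,\ell\},\quad q=\max\{k,\ell\},
\]
with $\ell=q=\infty$ if $\eta=0$. The decay function enters through
\[
  G(n)=\sum_{i=0}^{n-1}g(i)\qquad\text{and}\qquad a_j=g(2^jB)\quad(j\ge1).
\]
For a nonnegative sequence $u=(u_j)_{j\ge1}$ define
\[
  \Gamma(u)=\Big(\sum_{j\le p}u_j^{1/2}\Big)^{2}
  +\sqrt p\,\Big(\sum_{p<j\le q}u_j^{2/3}\Big)^{3/2}
  +\sqrt{pq}\,\sum_{j>q}u_j ,
\]
where the last term is absent if $q=\infty$. Let $\delta^*\in[0,\infty]$ be the
infimum of all $\delta$ for which some $(\eps,\eta)$-private online algorithm has
$(\delta,\gamma)$-utility for $F$.

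\begin{theorem}\label{thm:main}
For every decay function $g$,
\[
  \delta^*=\Theta\big(G(pB)+B\,\Gamma(a)\big).
\]
The implied constants do not depend on $g$, $\eps$, $\eta$ or $\gamma$.
\end{theorem}

Under pure privacy, the setting of~\cite{BFMNT}, the theorem specializes as
follows.
\begin{itemize}
\item (\emph{Window Sum}) With $L=\log_2(2+\eps W)$,
\[
  \delta^*=\Theta\Big(\min\Big\{W,\
  \tfrac1\eps\big(L^{1.5}\min\{k,L\}^{0.5}+k\big)\Big\}\Big).
\]
For constant $\eps$, this shows that \eqref{eq:old} is optimal when $k\le L$. When
$k>L$ it replaces the product $Lk$ by the sum $L^2+k$, which is smaller by a factor
of order $\log W$ once $k\ge L^2$. One algorithm attains the bound for all $\gamma$.
\item (\emph{Exponential Decay}) For $g(i)=\alpha^i$ the same formula holds with
$W=1/(1-\alpha)$.
\item (\emph{Polynomial Decay}) For $g(i)=(i+1)^{-c}$ we get
$\delta^*=\Theta(\min\{\frac{c}{c-1},\log\frac k\eps\})$ uniformly in $c\ge1$, and
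$\delta^*=\Theta((k/\eps)^{1-c})$ for fixed $0<c<1$. The error is purely additive.
\item (\emph{Slow Decay}) The error is finite exactly when
$\sum_j g(2^j)^{2/3}<\infty$. For $g(i)=\ln^{-c}(e+i)$ this means $c>3/2$. Under
approximate privacy the threshold moves to $c>1$.
\end{itemize}

Our algorithms add noise to a dyadic tree. The noise at different nodes is
dependent: we reweight it so that large errors on intervals become much less
likely, at twice the privacy cost. The lower bound has two new ingredients. A
truncated soft maximum turns a bound on one quantile of the error into information
about every scale. A perturbation of the input that \emph{branches} as it descends
the tree then tests each scale with its own number of changed items, so that the
privacy costs of all scales add up.

\medskip\noindent{\bf Detailed discussion of prior work.}
Continual observation and the dyadic tree algorithm are due to Dwork et
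al.~\cite{DNPR} and Chan et al.~\cite{CSS}. Bolot et al.~\cite{BFMNT} used trees of
bounded height and noise that varies with the level. For pure privacy they also
proved the lower bound corresponding to our term $G(pB)$. Henzinger, Upadhyay and
Upadhyay~\cite{HUU} and Henzinger and Upadhyay~\cite{HU} gave Gaussian
factorization algorithms for broad classes of weights when $\eta>0$, with purely
additive error and small explicit constants. Their bounds are in terms of
factorization norms, and they do not characterize $\delta^*$. We make no attempt
to optimize constants.

For running sums of length $T$, Bairaktari, Dahl and Larsen~\cite{BDL} proved that
the expected maximum error is $\Omega(\log^{1.5}T)$ under approximate privacy and
$\Omega(\log^2T)$ under pure privacy. Harrison and Leeman~\cite{HL} obtained tight
bounds for the expected maximum and squared errors across the privacy regimes.
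Theirs is the closest work. For $\gamma\le W^{-2}$, the $L$-dependent term of our
window lower bound follows from it by a union bound. For larger $\gamma$ that
argument fails, and a lower bound on squared error does not bound a quantile.

Section~\ref{sec:lb} shares its outline with~\cite{HL}: a random input that is
constant on blocks, a $4$-ary tree, clipped differences of probes, a telescoping
potential, and a martingale score played against group privacy. That outline is in
turn related to the tree decoder of Ghazi et al.~\cite{GKKMW}. The argument
of~\cite{HL} changes one block, follows one path, and probes with the mean or the
midrange; the two ingredients above replace these choices.

In the upper bounds, grouping items into blocks is standard (see~\cite{HL}), and
writing a decayed sum as a mixture of windows goes back to Cohen and
Strauss~\cite{CS}. Our reweighting is in the spirit of the exponential and $K$-norm
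mechanisms~\cite{MT,HT} and of private selection~\cite{LT}. Bounding the noise when
$\eta>0$ is also a known idea; see~\cite{DK}. The exponent $2/3$ appears in the
analysis of Laplace factorization algorithms for running sums in~\cite{BH}.

\section{Notation and Preliminaries}

\noindent{\bf Decayed Sums.}
A decay function is a non-increasing $g:\{0,1,\dots\}\to[0,1]$ with $g(0)=1$. Note
that $G$ is non-decreasing and subadditive. We write $F(x,t)$ when the stream $x$
needs to be named. Upper bounds allow $x_i\in[0,1]$, and lower bounds use only
$x_i\in\{0,1\}$. Our assumptions give $k,p\ge2$, $\ell\ge8$, $1\le\eps B\le2$ and
$e^{-3k}<\gamma/20$.

\medskip\noindent{\bf Privacy and Utility.}
As in~\cite{BFMNT}, the stream is fixed in advance and revealed one item at a time.

\begin{definition}
An algorithm $\Alg$ is \emph{$(\eps,\eta)$-private} if
$\Pr[\Alg(x)\in\Ev]\le e^\eps\Pr[\Alg(x')\in\Ev]+\eta$ for all finite streams $x,x'$
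that differ in one item and all measurable sets $\Ev$ of output sequences. It has
\emph{$(\delta,\gamma)$-utility} if $\Pr[|\Alg(x)_t-F(x,t)|>\delta]<\gamma$ for all
$x$ and $t$.
\end{definition}

Iterating the definition gives group privacy: if $x,x'$ differ in at most $n$
items, then
\begin{equation}\label{eq:group}
  \Pr[\Alg(x)\in\Ev]\le e^{n\eps}\big(\Pr[\Alg(x')\in\Ev]+n\eta\big).
\end{equation}

\medskip\noindent{\bf The Cost of a Scale.}
For $r\in[1,\infty]$ and $w\ge0$ let $\phi_r(w)=\max\{w,\sqrt{w/r}\}$. For any
$C\ge1$,
\begin{equation}\label{eq:phi}
  \phi_r(w)\le w+1/r,\qquad\text{and}\qquad
  \phi_r(w)^2\le Cw/r\ \text{ if }\ w\le C/r .
\end{equation}
Informally, a level of the tree that gets a share $w$ of both the privacy budget
and the error budget needs noise $B/\phi_\ell(w)$, and may contribute
$\delta\phi_k(w)$ to the error. So we consider the increasing map
$w\mapsto\phi_k(w)\phi_\ell(w)=\max\{w^2,w^{3/2}/\sqrt p,w/\sqrt{pq}\}$ and its
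inverse
\[
  \omega(u)=\min\{u^{1/2},\ p^{1/3}u^{2/3},\ \sqrt{pq}\,u\},
\]
where the last entry is dropped if $q=\infty$. The functional $\Gamma$ is monotone
and homogeneous of degree one. We use it through the next lemma.

\begin{lemma}\label{lm:seq}
Let $u_1\ge u_2\ge\dots\ge0$.
(a) If $\Gamma(u)\le1$, then $\sum_j\omega(u_j)\le3$.
(b) If $\sum_j\omega(u_j)\le C$ and $C\ge1$, then $\Gamma(u)\le8C^2$.
\end{lemma}
\begin{proof}
For (a), bound $\omega$ by its first, second and third entry on the three ranges of
$j$. Each range contributes at most $1$.

For (b), let $w_j=\omega(u_j)$. Then $u_j=\phi_p(w_j)\phi_q(w_j)$, and $w_j\le C/j$
by monotonicity. By~\eqref{eq:phi}, we have $u_j^{1/2}\le w_j+1/p$ for $j\le p$,
$u_j^{2/3}\le(C/p)^{1/3}(w_j+1/q)$ for $p<j\le q$, and $u_j\le Cw_j/\sqrt{pq}$ for
$j>q$. Hence $\Gamma(u)\le(C+1)^2+\sqrt C(C+1)^{3/2}+C^2\le8C^2$.
\end{proof}

\medskip\noindent{\bf Dyadic Tree, Bands and Cells.}
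Cut time into consecutive blocks of $D$ steps, numbered from $0$. A \emph{node} of
level $j\ge0$ is the union of the blocks numbered $i2^j,\dots,(i+1)2^j-1$, for some
$i\ge0$. Its counter is $c_v=\sum_{t\in v}x_t$. For a time interval $I$, let
$\Dec(I)$ be the set of maximal nodes contained in $I$. These nodes are disjoint and
cover all but at most $\min\{|I|,2D\}$ steps of $I$. Let $I_{t,W}$ be the window
$[\max\{1,t-W+1\},t]$.

A \emph{band} of height $h$ is a range of levels $[h',h)$. A \emph{cell} of the band
consists of all nodes of these levels that lie below one node of level $h$. A
\emph{piece} of a cell $C$ is a nonempty set of the form $\Dec(I)\cap C$. For
$z\in\mathbb R^C$ write $z(P)=\sum_{v\in P}z_v$, and let $\|z\|_C$ be the maximum of
$|z(P)|$ over the pieces $P$ of $C$.

\begin{lemma}\label{lm:tree}
In a band of height $h$:
(a) $\Dec(I)$ meets at most two cells;
(b) a cell has at most $4^h$ pieces, each with at most $2h$ nodes;
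(c) changing one item affects the counters of only one cell $C$, and the change $d$
satisfies $\|d\|_1\le h$, $\|d\|_2^2\le h$ and $\|d\|_C\le1$.
\end{lemma}
\begin{proof}
The parent of a node of $\Dec(I)$ contains one of the two time steps adjacent to $I$,
and siblings are never both in $\Dec(I)$. This gives (a), and shows that $\Dec(I)$
has at most two nodes per level. The set $\Dec(I)\cap C$ is determined by which of
the $2^h$ blocks under $C$ lie in $I$. Those blocks form an interval, which gives (b).
For (c), an item lies in one node per level, and the nodes of a piece are disjoint.
\end{proof}

\medskip\noindent{\bf Noise for a Cell.}
Let $C$ be a cell in a band of height $h$, and let $s>0$. \emph{Gaussian noise} of
scale $s$ has independent $N(0,s^2)$ coordinates. \emph{Tilted Laplace noise} of
scale $s$ has density on $\mathbb R^C$ proportional to
\[
  \exp\big(-\|z\|_1/s\big)\cdot\exp\big(-\tfrac hs(\|z\|_C-12sh)_+\big).
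\]
Put $\rho(\tau)=12sh+2\tau s$ in the Gaussian case and $\rho(\tau)=12sh+\tau s/h$ in
the tilted Laplace case.

\begin{lemma}\label{lm:noise}
(a) A shift by $d$ as in Lemma~\ref{lm:tree}(c) changes the tilted Laplace density by
a factor of at most $e^{2h/s}$.
(b) For both kinds of noise and all $\tau\ge0$, $\Pr[\|z\|_C>\rho(\tau)]\le e^{-\tau}$.
(c) For both kinds, $\E e^{\lambda z(P)}\le e^{8h\lambda^2s^2}$ for every piece $P$ and
$|\lambda|\le1/(2s)$.
Parts (b) and (c) remain true after conditioning on $\|z\|_C\le R$, for any
$R\ge\rho(2)$.
\end{lemma}
\begin{proof}
Each of the two factors of the density changes by at most $e^{h/s}$, which gives (a).

Call the law with independent Laplace or Gaussian coordinates of scale $s$ the
\emph{base law}. For $|\lambda|s\le1/2$, a coordinate has moment generating function
$(1-\lambda^2s^2)^{-1}$ or $e^{\lambda^2s^2/2}$, and both are at most
$e^{2\lambda^2s^2}$. So under the base law
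$M:=\E e^{\lambda z(P)}\le e^{4h\lambda^2s^2}$. Taking $\lambda=\pm1/(2s)$ and a union
bound over pieces, the base law satisfies
\[
  \Pr[\|z\|_C>12sh+2\tau s]\le2\cdot4^h e^{h-6h-\tau}\le e^{-2-\tau}.
\]
This proves (b) for Gaussian noise. It also shows that the tilting factor equals $1$
with base probability at least $1-e^{-2}$. Where $\|z\|_C>12sh+\tau s/h$, the factor
is at most $e^{-\tau}$. That event therefore has tilted probability at most
$e^{-\tau}e^{-2}/(1-e^{-2})\le e^{-\tau}$. Conditioning on $\|z\|_C\le R$ can only
decrease these tails.

Each law in (c) is symmetric, and its density is at most $(1-e^{-2})^{-2}<2$ times
the base density. Hence
$\E e^{\lambda z(P)}=1+\E[\cosh(\lambda z(P))-1]\le1+2(M-1)\le M^2$.
\end{proof}

The noise does not depend on the data, so it can be drawn when a cell is first
needed. Rejection sampling from the base law takes fewer than two trials on average.

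\section{Upper Bounds}

\subsection{Window Sum}

We begin with windows under pure privacy, where one band suffices. A Laplace counter
in a tree of height $h$ has a tail of scale $h/\eps$, and this causes the product
$\log W\log\frac1\gamma$ in~\eqref{eq:old}. However, one item moves $\|\cdot\|_C$ by
at most $1$. We can therefore afford a tilt that gives $\|z\|_C$ a tail of scale
$1/\eps$.

\begin{algorithm}[ht]
\caption{\textsc{TiltedWindowSum}}
\begin{algorithmic}
\STATE Use blocks of length $D=B$ and the single band $[0,h)$, where
  $h=\lceil\log_2(2+\eps W)\rceil$.
\STATE Give each cell independent tilted Laplace noise $z$ of scale $s=2h/\eps$.
\STATE At time $t$, output $\sum_{v\in\Dec(I_{t,W})}(c_v+z_v)$, clipped to $[0,W]$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:window}
\textsc{TiltedWindowSum} is $(\eps,0)$-private. For every $\gamma\le1/10$ it has
$(\delta,\gamma)$-utility for the window sum with
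$\delta=O(\min\{W,\frac1\eps(L^{1.5}\min\{k,L\}^{0.5}+k)\})$, where
$L=\log_2(2+\eps W)$.
\end{theorem}
\begin{proof}
\textbf{Privacy.} Since $2^hB>W$, every node used lies in the band, and it is complete
when it is used. The outputs are thus a function of the final noisy counters. These
are private by Lemmas~\ref{lm:tree}(c) and~\ref{lm:noise}(a).

\textbf{Accuracy.} The error is at most $W$. It is also at most $2B$ plus the noise of
two pieces. If $k\le h$, Lemma~\ref{lm:noise}(c) with $\lambda=\pm\sqrt{k/h}/(2s)$ gives
$\Pr[|z(P)|>10s\sqrt{kh}]\le2e^{-3k}$. If $k>h$, Lemma~\ref{lm:noise}(b) gives
$\Pr[|z(P)|>(24h^2+6k)/\eps]\le e^{-3k}$. Finally, $4e^{-3k}<\gamma$.
\end{proof}

\subsection{General Decay}

Fix a time $t$. Let $\pi_W=g(W-1)-g(W)$ for $1\le W<t$, and let $\pi_t=g(t-1)$. These
weights are nonnegative, and
\begin{equation}\label{eq:mix}
  \sum_{W=n}^t\pi_W=g(n-1)\quad(1\le n\le t),\qquad
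  F(t)=\sum_{W=1}^t\pi_W\sum_{i\in I_{t,W}}x_i .
\end{equation}
High levels are used only by long windows, which have little weight, so they can take
more noise. We group the levels into bands of doubling height and give each band its
own scale.

Write $\Gamma=\Gamma(a)$ and assume $\Gamma<\infty$. Let $D=pB$,
$h_0=\lceil\sqrt p\,\rceil$ and $h_b=2^bh_0$, so that $h_0\le p\le h_0^2\le4p$. Band $0$
is $[0,h_0)$, and band $b\ge1$ is $[h_{b-1},h_b)$. Set $A_0=g(D-1)$ and
$A_b=a_{h_{b-1}}$ for $b\ge1$. By~\eqref{eq:mix} and $D\ge2B$, the windows long enough
to contain a node of band $b$ have total weight at most $A_b$. Bands $b\ge1$ with
$A_b=0$ are therefore not needed, and we discard them. For the others, with $K=104$, set
\[
  w_0=1/h_0,\qquad w_b=\omega(A_b/\Gamma)\quad(b\ge1),\qquad s_b=KB/\phi_\ell(w_b).
\]

\begin{algorithm}[ht]
\caption{\textsc{DecayedSum}}
\begin{algorithmic}
\FORALL{bands $b$}
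\STATE Use tilted Laplace noise of scale $s_b$ if $h_b\le\ell$, and Gaussian noise of
  scale $s_b$ otherwise. Let $\rho_b$ be the corresponding function $\rho$.
\STATE If $\eta=0$, set $R_b=\infty$. Otherwise set $R_b=\rho_b(\ell+b+5)+i_b$, with
  $i_b$ uniform in $\{1,\dots,B\}$.
\STATE Draw the noise $z$ of each cell $C$ independently, conditioned on
  $\|z\|_C\le R_b$.
\ENDFOR
\STATE At time $t$, output $\sum_{W=1}^t\pi_W\sum_{v\in\Dec(I_{t,W})}(c_v+z_v)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ub}
\textsc{DecayedSum} is $(\eps,\eta)$-private and has $(\delta,\gamma)$-utility with
$\delta=O(G(pB)+B\,\Gamma(a))$.
\end{theorem}
\begin{proof}
For $b\ge1$, the range $(h_b/4,h_b/2]$ contains at least $h_b/4$ integers $j$, and each
has $a_j\ge A_b$. These ranges are disjoint, so Lemma~\ref{lm:seq}(a) gives
$\sum_bh_bw_b\le1+4\cdot3=13$. In particular $w_b\le13/h_b$ and $s_b\ge B$. Using
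\eqref{eq:phi} and the geometric growth of $h_b$, we get for $r\in\{k,\ell\}$
\begin{equation}\label{eq:budget}
  \sum_{b:\,h_b\le r}h_b\,\phi_r(w_b)\le15,\qquad
  \sum_{b:\,h_b>r}h_b\,\phi_r(w_b)^2\le169/r .
\end{equation}
We use $r=\ell$ for privacy and $r=k$ for accuracy.

\medskip\noindent\textbf{Privacy.}
Fix two finite streams that differ in one item, and pad them with zeros. The outputs are
a function of the noisy counters in finitely many cells. At most one cell per band has
different counters on the two streams. Given the radii $R_b$, the other cells are
independent of these and can be ignored. Let $d$ be the difference of the counters on
the affected cells. Let $\mu$, with density $f$, be the product of their noise laws
\emph{before} conditioning.

By Lemma~\ref{lm:noise}(a) and~\eqref{eq:budget}, the tilted Laplace cells contribute at
most $\sum_{h_b\le\ell}2h_b/s_b\le30\eps/K\le\eps/2$ to $\ln(f(z)/f(z+d))$. If $\eta=0$,
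there are no Gaussian cells and no conditioning, and we are done.

Let $\eta>0$. For $z\sim\mu$, the Gaussian cells contribute $\nu^2/2+\nu\zeta$, where
$\zeta$ is standard normal and $\nu^2\le\sum_{h_b>\ell}h_b/s_b^2\le\eps^2/(64\ell)$. So
for every event $\Ev$,
\[
  \mu(\Ev)-e^\eps\mu(\Ev+d)\le\E\big(1-e^{\eps/2-\nu^2/2-\nu\zeta}\big)_+
  \le\E(\nu\zeta-\eps/4)_+\le\nu e^{-\eps^2/(32\nu^2)}
  \le\tfrac\eps8e^{-2\ell}\le\tfrac\eta8 .
\]
Let $\Kset$ be the event that $\|z\|_C\le R_b$ in each affected cell, and define $\Kset^-$
in the same way with $R_b-1$. Lemma~\ref{lm:tree}(c) gives $\Kset^-+d\subseteq\Kset$.
Applying the last display to $\Ev\cap\Kset^-$,
\begin{equation}\label{eq:cond}
  \mu(\Ev\cap\Kset)\le e^\eps\mu((\Ev+d)\cap\Kset)+\eta/8+\mu(\Kset\setminus\Kset^-).
\end{equation}
By Lemma~\ref{lm:noise}(b), $\mu(\Kset)\ge1-\sum_be^{-\ell-b-5}\ge1/2$. The $B$ possible
shells $\{R_b-1<\|z\|_C\le R_b\}$ of band $b$ are disjoint and have total mass at most
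$e^{-\ell-b-5}$. So the average of $\mu(\Kset\setminus\Kset^-)$ over the radii is at most
$\sum_be^{-\ell-b-5}/B\le\eta/8$. Dividing~\eqref{eq:cond} by $\mu(\Kset)$ and averaging
over the radii proves $(\eps,\eta)$-privacy.

\medskip\noindent\textbf{Accuracy.}
Fix $t$ and the radii. By~\eqref{eq:mix}, the steps that the sets $\Dec(I_{t,W})$ leave
uncovered cause error at most $\sum_W\pi_W\min\{W,2D\}\le G(2D)\le2G(D)$. The remaining
error is $\sum_bN_b$, where $N_b$ is the noise from band $b$. The $N_b$ are independent.
By Lemma~\ref{lm:tree}(a), $N_b$ is a nonnegative combination of variables $z(P)$ with
total weight at most $2A_b$. Since $s_0=KBh_0$ and $\omega$ inverts $\phi_k\phi_\ell$,
\begin{equation}\label{eq:As}
  A_0s_0h_0\le4KD\,g(D-1)\le4K\,G(D),\qquad A_bs_b=KB\Gamma\,\phi_k(w_b)\quad(b\ge1).
\end{equation}

First consider the bands with $h_b\le k$, which include band $0$. We claim that
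$(\E\|z\|_C^k)^{1/k}=O(s_bh_b)$ in each of their cells. There are three cases.
\begin{itemize}
\item If $k\le\ell$, the noise is tilted Laplace. Lemma~\ref{lm:noise}(b) bounds the
  moment by $12s_bh_b+ks_b/h_b$, and $k=p\le h_b^2$.
\item If $h_b\le\ell<k$, then $\|z\|_C\le R_b\le12s_bh_b+(\ell+b+5)s_b/h_b+B$. Here
  $\ell=p\le h_b^2$ and $b\le h_b$.
\item If $\ell<h_b$, then $\|z\|_C\le R_b\le12s_bh_b+2(\ell+b+5)s_b+B=O(s_bh_b)$.
\end{itemize}
By Minkowski's inequality, \eqref{eq:As} and~\eqref{eq:budget}, the $L^k$ norm of
$\sum_{h_b\le k}N_b$ is $O(\sum_{h_b\le k}A_bs_bh_b)=O(G(D)+B\Gamma)$. By Markov's
inequality, the absolute value of this sum exceeds $e^3$ times its $L^k$ norm with
probability at most $e^{-3k}$.

Now consider the bands with $h_b>k$, if there are any. Let $M=13KB\Gamma$. By
\eqref{eq:As} and~\eqref{eq:budget}, $\sum_{h_b>k}h_bA_b^2s_b^2\le M^2/k$, and hence
$A_bs_b\le M/k$ for each of them. For $|\lambda|=k/(4M)$ we have
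$2A_b|\lambda|\le1/(2s_b)$. Convexity and Lemma~\ref{lm:noise}(c) then give
$\E e^{\lambda N_b}\le\exp(32h_b\lambda^2A_b^2s_b^2)$. The product of these bounds is at
most $e^{2k}$, so $\Pr[|\sum_{h_b>k}N_b|>20M]\le2e^{-3k}$.

The total failure probability is at most $3e^{-3k}<\gamma$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section $\Alg$ is any $(\eps,\eta)$-private algorithm with
$(\delta,\gamma)$-utility for $F$, where $\delta<\infty$. It may read the whole stream
before answering. The first term of Theorem~\ref{thm:main} comes from comparing two
inputs.

\begin{lemma}\label{lm:G}
$\delta\ge G(pB)/16$.
\end{lemma}
\begin{proof}
Let $n=\lfloor p/(2\eps)\rfloor\ge pB/8$. The streams $0^n$ and $1^n$ have $F(n)=0$ and
$F(n)=G(n)$. Suppose $2\delta<G(n)$. Applying~\eqref{eq:group} to the event that the last
output is within $\delta$ of $G(n)$ gives
$0.9\le e^{p/2}\gamma+\frac p2e^{-p/2}\le\sqrt\gamma+1/e<0.7$, a contradiction. So
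$\delta\ge G(n)/2\ge G(pB)/16$ by subadditivity.
\end{proof}

For the second term, define
\[
  w_j=\omega\Big(\frac{Ba_{2j}}{16\delta}\Big),\qquad\sigma_j=\delta\,\phi_k(w_j).
\]
Lemma~\ref{lm:G} gives $Ba_j\le G(B)\le16\delta$ for all $j$. Hence
$1\ge w_1\ge w_2\ge\cdots$ and $\sigma_j\le\delta$. Our goal is to show that
$\sum_jw_j=O(1)$. We will charge each level either to the accuracy of $\Alg$ or to its
privacy, apart from some levels whose $w_j$ decrease geometrically.

Fix $H\ge1$ with $a_{2H}>0$; if there is none, all $w_j$ vanish. From now on the tree is
the complete $4$-ary tree whose leaves are $4^H$ consecutive blocks of $B$ steps. A node
$v$ of level $j$ is an interval of $4^jB$ steps, and its children from left to right are
$v^1,v^2,v^3,v^4$. Give each leaf an independent bit that equals $1$ with probability
$15/16$. Let $X$ be the stream that repeats each leaf's bit throughout its block. Let
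$Y=\Alg(X)$, and let $\xi(t)=Y_t-F(X,t)$ be the error.

\subsection{Levels Charged to Accuracy}

Let $\lambda=k/(12\delta)$. For a real sequence $r$, let $\bar r(t)$ be $r(t)$ clipped to
$[-\delta,2\delta]$, and define
\[
  \Phi_v(r)=\frac1\lambda\ln\Big(\avg_{t\in v}e^{\lambda\bar r(t)}\Big),\qquad
  \Delta_v(r)=\Phi_{v^3}(r)-\Phi_{v^1}(r).
\]
The probe $\Phi_v$ is monotone in $r$ and takes values in $[-\delta,2\delta]$. Clipping is
needed because utility says nothing about the size of errors that exceed $\delta$. The
next lemma shows that the probe still detects shifts. Call $v$ \emph{tame} if
$|\xi(t)|>\delta$ for at most a fraction $\frac12e^{-k/4}$ of the steps $t\in v$.

\begin{lemma}\label{lm:shift}
Each node is tame with probability at least $5/8$. If $v$ is tame, $0\le\theta\le\delta$,
and $r\ge\xi+\theta$ on $v$, then $\Phi_v(r)\ge\Phi_v(\xi)+\theta/2$.
\end{lemma}
\begin{proof}
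By Markov's inequality, $v$ fails to be tame with probability at most
$2\gamma e^{k/4}\le2\gamma^{3/4}<3/8$.

Let $\kappa$ be the probability distribution on $v$ proportional to
$e^{\lambda\bar\xi(t)}$. Then $\kappa(t)\le e^{3\lambda\delta}/|v|=e^{k/4}/|v|$. So if $v$ is
tame, the steps with $|\xi(t)|\le\delta$ have $\kappa$-mass at least $1/2$. On these steps
$\bar r-\bar\xi\ge\theta$, and on the others $\bar r-\bar\xi\ge0$. By Jensen's inequality,
$\Phi_v(r)-\Phi_v(\xi)=\lambda^{-1}\ln\E_\kappa e^{\lambda(\bar r-\bar\xi)}
\ge\E_\kappa[\bar r-\bar\xi]\ge\theta/2$.
\end{proof}

Call level $j\in\{1,\dots,H\}$ \emph{noisy} if $\Pr[|\Delta_v(\xi)|>\sigma_j]$, averaged
over the nodes $v$ of level $j$, exceeds $1/4$. Otherwise call it \emph{quiet}.

\begin{lemma}\label{lm:noisy}
$\sum_{j\text{ noisy}}w_j\le4608$.
\end{lemma}
\begin{proof}
Evaluate all probes at $\xi$, and put $y_i=e^{\lambda\Phi_{v^i}}$. By the AM--GM inequality,
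\[
  e^{\lambda\Phi_v}=\frac{y_1+y_2+y_3+y_4}4
  \ge\sqrt{\frac{y_1+y_3}2\cdot\frac{y_2+y_4}2}
  \ge(y_1y_2y_3y_4)^{1/4}\sqrt{\cosh(\lambda\Delta_v/2)} .
\]
That is, $\ln\cosh(\lambda\Delta_v/2)\le2\lambda(\Phi_v-\frac14\sum_i\Phi_{v^i})$. Average
over each level and sum over the levels. The right side telescopes, so
\[
  \sum_{j=1}^H\ \avg_{v\text{ of level }j}\ln\cosh(\lambda\Delta_v/2)
  \le2\lambda\cdot3\delta=k/2 .
\]
Now take expectations. We have $\ln\cosh y\ge\frac14\min\{y,y^2\}$ for $y\ge0$. Also
$\lambda\sigma_j/2=k\phi_k(w_j)/24$, and both $k\phi_k(w_j)$ and its square are at least
$kw_j$. So a noisy level contributes at least $\frac14\cdot\frac14\cdot kw_j/576$, and the
lemma follows.
\end{proof}

\subsection{Levels Charged to Privacy}

We erase a random set of leaves from $X$, and show that the quiet levels reveal where the
erasures are. Level $j$ should be tested with about
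\[
  M_j=\min\{1/w_j,\ \ell/8\}
\]
erased leaves. Note that $1\le M_1\le M_2\le\cdots$. To serve all levels with one set, we
let the set branch.

Put $m_0=1$. For $j=1,\dots,H$, if $4m_{j-1}\le M_j$, call $j$ a \emph{splitting level} and
set $m_j=4m_{j-1}$. Otherwise call $j$ a \emph{choice level} and set $m_j=m_{j-1}$. Then
$m_j\le M_j$ at every level, and $m_j>M_j/4$ at choice levels. At the splitting levels
$w_j\le1/m_j$, and $m_j$ runs through $4,16,\dots$. Hence
\begin{equation}\label{eq:split}
  \sum_{j\text{ splitting}}w_j\le1/3 .
\end{equation}

\begin{lemma}\label{lm:quiet}
Let $J$ be the set of quiet choice levels. Then $\sum_{j\in J}w_j\le2^{28}$.
\end{lemma}
\begin{proof}
Activate nodes from the top down, independently of $(X,Y)$. The root is active. An active
node at a splitting level activates all four children. An active node at a choice level
activates one child, chosen uniformly and independently. Let $S$ be the set of active
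leaves, and let $N=|S|=m_H\le\ell/8$. Level $j$ has exactly $N/m_j$ active nodes, each
above $m_j$ active leaves. All nodes of a level are equally likely to be active.

For $j\in J$ let $\beta_j=m_j\phi_\ell(w_j)$. Since $m_j\le\min\{1/w_j,\ell\}$, we have
$\beta_j\le1$. Since $m_j>\min\{1/w_j,\ell\}/32$, we have
$\beta_j^2/m_j=m_jw_j\max\{w_j,1/\ell\}\ge w_j/32$. Below, $\sum_v$ ranges over the active
nodes whose level is in $J$, and $j$ denotes the level of $v$. The quantity
\[
  V=\sum_v\beta_j^2=N\sum_{j\in J}\frac{\beta_j^2}{m_j}\ge\frac N{32}\sum_{j\in J}w_j
\]
is not random. It suffices to prove $V\le2^{23}N$, so we may assume $V\ge2^{23}$.

\medskip\noindent\textbf{Two experiments.}
Let $U$ be $X$ with the leaves of $S$ set to zero. Let $\mathbf b\in\{0,1\}^N$ list the
original bits of these leaves from left to right. The \emph{real observation} is
$O=(U,\mathbf b,Y)$. The \emph{null observation} is $O'=(X,\mathbf b',Y)$, where
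$\mathbf b'$ consists of $N$ fresh independent bits with mean $15/16$. Thus $O'$ is
independent of $S$.

Condition on $S$. For every stream $u$ that vanishes on $S$ and every list $b$,
\[
  \Pr[U=u,\ \mathbf b=b]=16^N\Pr[X=u,\ \mathbf b'=b].
\]
Given the event on the left, $Y$ is the output of $\Alg$ on a fixed stream that differs
from $u$ in at most $NB$ items. Given the event on the right, $Y$ is the output on $u$.
Apply~\eqref{eq:group}, and average over $(u,b)$ and $S$ under the real law. For every
event $\Ev$ this gives
\begin{equation}\label{eq:compare}
  \Pr[(S,O)\in\Ev]\le(16e^2)^N\Pr[(S,O')\in\Ev]+e^{2N}NB\eta
  \le e^{5N}\Pr[(S,O')\in\Ev]+\tfrac1{128}.
\end{equation}
For $\eta>0$, the last step uses
$e^{2N}NB\eta\le\frac\ell4e^{-3\ell/4}\le2e^{-6}$.

\medskip\noindent\textbf{The score.}
We define a function $\Sigma$ of $S$ and an observation $(u,b,y)$. Let $v$ be an active
node of level $j\in J$. Form the stream $x^v$ from $u$ by writing the first entries of $b$,
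in order, into the active leaves that lie strictly to the left of $v$. Put
$r^v(t)=y_t-F(x^v,t)$. Let $\psi_v(r)$ be $\Delta_v(r)/(2\sigma_j)$ clipped to $[-1,1]$. Let
$\chi_v=1$ if $v$ activates $v^2$, let $\chi_v=-1$ if it activates $v^4$, and let $\chi_v=0$
otherwise. The score is
\[
  \Sigma=\sum_v\beta_j\,\chi_v\,\psi_v(r^v).
\]

\medskip\noindent\textbf{The null score is small.}
Condition on $O'$, and reveal the choices of the active nodes in depth-first order, from
left to right. The sequence of levels visited is not random. When $v$ is reached, all
active leaves to its left are known, so $r^v$ is determined, while $\chi_v$ still has mean
zero. Thus $\Sigma$ is a sum of martingale differences bounded by the $\beta_j$. Azuma's
inequality gives
\begin{equation}\label{eq:null}
  \Pr[\Sigma(S,O')\ge V/256]\le\exp(-V/2^{17}).
\end{equation}

\medskip\noindent\textbf{The real score is large.}
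Write $\Sigma(S,O)=\Sigma_0+\Sigma_1$, where
\[
  \Sigma_0=\sum_v\beta_j\chi_v\psi_v(\xi),\qquad
  \Sigma_1=\sum_v\beta_j\chi_v\big(\psi_v(r^v)-\psi_v(\xi)\big).
\]
Since $\xi$ is independent of $S$, the same martingale argument gives $\E\Sigma_0^2\le V$.
Hence $\Pr[|\Sigma_0|>V/256]\le2^{16}/V\le1/128$.

In the real experiment, $x^v$ agrees with $X$ up to the end of $v$, except on the active
leaves below $v$. If $\chi_v=-1$, these leaves lie in $v^4$. Then $r^v=\xi$ on $v^1\cup v^3$,
and $v$ contributes $0$ to $\Sigma_1$. If $\chi_v=1$, they lie in $v^2$; let $n_v$ of them
have bit $1$. Because $g$ is non-increasing and $|v|=2^{2j}B$,
\[
  r^v=\xi\ \text{ on }v^1,\qquad r^v\ge\xi+n_vBa_{2j}\ \text{ on }v^3 .
\]
So every term of $\Sigma_1$ is nonnegative.

Call $v$ \emph{good} if $\chi_v=1$, $n_v\ge m_j/2$, $v^3$ is tame, and
$|\Delta_v(\xi)|\le\sigma_j$. For a good node,
\[
  n_vBa_{2j}\ge8m_j\,\delta\,\phi_k(w_j)\phi_\ell(w_j)=8\beta_j\sigma_j .
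\]
Lemma~\ref{lm:shift} with $\theta=\beta_j\sigma_j\le\delta$ gives
$\Delta_v(r^v)\ge\Delta_v(\xi)+\beta_j\sigma_j/2$. As $|\psi_v(\xi)|\le1/2$, it follows that
$\psi_v(r^v)-\psi_v(\xi)\ge\beta_j/4$. Therefore $\Sigma_1\ge Z/4$, where
$Z=\sum_{v\text{ good}}\beta_j^2$.

Condition on any $S$ in which $v$ is active and $\chi_v=1$. This does not change the law
of $(X,Y)$. By Markov's inequality for the number of zero bits, $n_v<m_j/2$ has probability
at most $1/8$. So $v$ is good with probability at least
$1-\frac18-\frac38-\Pr[|\Delta_v(\xi)|>\sigma_j]$. On a quiet level, the average of this
bound over $v$ is at least $1/4$. An active node has $\chi_v=1$ with probability $1/4$, so
$\E Z\ge V/16$. Since $Z\le V$, we get $\Pr[Z\ge V/32]\ge1/32$. Together with the bound on
$\Sigma_0$, this gives
\begin{equation}\label{eq:real}
  \Pr[\Sigma(S,O)\ge V/256]\ge\tfrac1{32}-\tfrac1{128}=\tfrac3{128}.
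\end{equation}

Combining \eqref{eq:compare}, \eqref{eq:null} and~\eqref{eq:real} yields
$1/64\le\exp(5N-V/2^{17})$. Hence $V\le2^{17}(5N+\ln64)\le2^{23}N$.
\end{proof}

\subsection{Tight Bounds}

\begin{theorem}\label{thm:lb}
Every $(\eps,\eta)$-private algorithm with $(\delta,\gamma)$-utility for $F$, online or
offline, has $\delta=\Omega(G(pB)+B\,\Gamma(a))$.
\end{theorem}
\begin{proof}
Every level is noisy, splitting, or a quiet choice level. By Lemmas~\ref{lm:noisy}
and~\ref{lm:quiet} and~\eqref{eq:split}, $\sum_{j\le H}w_j\le2^{29}$ for every $H$ with
$a_{2H}>0$. The same bound therefore holds for the full series. Since $a_{2j+1}\le a_{2j}$
and $Ba_1\le16\delta$,
\[
  \sum_{j\ge1}\omega\Big(\frac{Ba_j}{16\delta}\Big)\le1+2\sum_{j\ge1}w_j=O(1).
\]
Lemma~\ref{lm:seq}(b) gives $B\,\Gamma(a)=O(\delta)$, and Lemma~\ref{lm:G} supplies the
other term.
\end{proof}

Theorems~\ref{thm:ub} and~\ref{thm:lb} prove Theorem~\ref{thm:main}. We now evaluate the
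bound for specific decay functions.

\begin{corollary}\label{cor:window}
For windows of size $W$, and for exponential decay $g(i)=\alpha^i$ with $W=1/(1-\alpha)$,
\[
  \delta^*=\Theta\Big(\min\Big\{W,\ \frac{p+L\sqrt{\min\{k,L\}\min\{\ell,L\}}}{\eps}\Big\}\Big),
  \qquad L=\log_2(2+\eps W).
\]
\end{corollary}
\begin{proof}
In both cases $G(n)=\Theta(\min\{n,W\})$ and $0\le F\le W$. If $\eps W<32$, both sides are
therefore $\Theta(W)$. Let $\eps W\ge32$. Write $\Gamma_n$ for the value of $\Gamma$ on $n$
ones followed by zeros. Checking the ranges $n\le p$, $p<n\le q$ and $n>q$ gives
$\Gamma_n=\Theta(n\sqrt{\min\{k,n\}\min\{\ell,n\}})$. Take $n=\lceil L\rceil$.

We have $a_j\ge1/2$ whenever $2^jB\le W/2$, which holds for the first $\Omega(n)$ indices.
So $\Gamma(a)=\Omega(\Gamma_n)$. Conversely, $a_{n+i}\le\exp(-2^i)$ for $i\ge1$, and
$\omega(\theta u)\le\sqrt\theta\,\omega(u)$ for $\theta\le1$. By Lemma~\ref{lm:seq}(a),
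$\sum_j\omega(a_j/\Gamma_n)\le(n+1)\,\omega(1/\Gamma_n)\le6$. So $\Gamma(a)=O(\Gamma_n)$ by
Lemma~\ref{lm:seq}(b). Finally $B\Gamma_n=O(BL^2)=O(W)$, so
$\min\{pB,W\}+B\Gamma_n=\Theta(\min\{W,pB+B\Gamma_n\})$.
\end{proof}

\begin{corollary}
Let $g(i)=(i+1)^{-c}$. For fixed $0<c<1$, $\delta^*=\Theta((p/\eps)^{1-c})$. Uniformly in
$c\ge1$, $\delta^*=\Theta(\min\{\frac c{c-1},\log\frac p\eps\})$.
\end{corollary}
\begin{proof}
Since $\omega(u)\le\sqrt u$, Lemma~\ref{lm:seq}(b) gives
$\Gamma(a)\le8(\sum_j\sqrt{a_j})^2\le8B^{-c}(2^{c/2}-1)^{-2}$. As $B^{1-c}\le G(B)$, we get
$\delta^*=\Theta(G(pB))$, with constants that are uniform for $c\ge1$. Now compare $G(pB)$
with $1+\int_1^{pB}y^{-c}\,dy$.
\end{proof}

\begin{corollary}
If $\eta=0$, then $\delta^*<\infty$ if and only if $\sum_jg(2^j)^{2/3}<\infty$. If $\eta>0$,
then $\delta^*<\infty$ if and only if $\sum_jg(2^j)<\infty$.
\end{corollary}
\begin{proof}
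Only the infinite range in $\Gamma(a)$ can diverge, and
$g(2^{j+\lceil\log_2B\rceil})\le a_j\le g(2^j)$.
\end{proof}

\section{Extensions and Applications}\label{sec:ext}

\subsection{Streams of Known Length}

If the stream has length $T$, set $g(i)=0$ for $i\ge T$; this does not change the problem.
Theorem~\ref{thm:main} then holds for algorithms that need only handle $T$ steps. Indeed,
$a_{2H}>0$ forces $4^HB<T$, so the hard instance fits, and Lemma~\ref{lm:G} can use
$\min\{n,T\}$ steps. In particular, Corollary~\ref{cor:window} with $W=T$ gives the optimal
error of running sums for every failure probability $\gamma\le1/10$.

\subsection{Larger $\eta$}

Suppose $e^{-8}\eps<\eta\le e^{-8}$. Then the optimal error is given by
Theorem~\ref{thm:main} for the parameters $(e^8\eta,\eta)$. The lower bound holds because
an $(\eps,\eta)$-private algorithm is $(e^8\eta,\eta)$-private. For the upper bound, run
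\textsc{DecayedSum} with parameters $(\eta/4,e^{-8}\eta/4)$, which makes it
$(0,\eta)$-private. Both pairs of parameters have $\ell=8$. Passing from the first to the
second increases $B$ by at most a constant factor and does not increase any $a_j$.

\section{Conclusion}

Up to a constant factor, the optimal error of a private decayed sum is determined by the
total weight of the most recent $pB$ items and by the values of $g$ at geometrically
spaced ages. Both bounds come from assigning the cost $\omega(Ba_j/\delta)$ to scale $j$
and asking whether the costs have bounded sum.

We have not addressed space: \textsc{DecayedSum} stores all of its counters. Its noise also
depends on $\gamma$, unlike that of \textsc{TiltedWindowSum}. We leave open which decay
functions admit one algorithm that is optimal for all $\gamma$, and what the sharp
constants are.

\end{document}
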